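\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Product and positive formulas for the discriminant]{A product formula and a positive degree formula for the discriminant of irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


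\begin{abstract}
We write the discriminant of an irreducible representation of a reductive group as a product of critical values on Schubert cells. This determines its leading monomial, and expresses its degree and equivariant class as sums over the extremal weights with nonnegative integer coefficients. We calculate these coefficients, and all polar degrees of the closed orbit, as sums of nonnegative weights of walks in a graph. In general the graph is built from parabolic Kazhdan--Lusztig polynomials. For $GL(n)$ and any highest weight it is given by matching brackets.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an irreducible representation of a complex connected reductive group $G$, with highest weight $\lambda$, and let $X\subset\P V$ be the closed orbit. The linear forms whose hyperplanes are tangent to $X$ fill out a cone $D_\lambda$ in the dual space $\check V$, the \emph{discriminant}. We write $\Delta_\lambda$ for its equation, and put $\Delta_\lambda=1$ if $D_\lambda$ is not a hypersurface. Feh\'er, N\'emethi and Rim\'anyi \cite{fnr} found the degree of $\Delta_\lambda$ from their formula
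\begin{equation}\label{eq:fnr}
[D_\lambda]=-\sum_{\mu\in W\lambda}\mu\prod_{\beta\in T_\mu}\frac{\mu+\beta}{-\beta}
\end{equation}
for the equivariant class. Here $W$ is the Weyl group, and $T_\mu$ is the set of tangent weights of $X$ at the fixed point of weight $\mu$. The terms of (\ref{eq:fnr}) are rational functions which cancel heavily, and the sum is zero when $D_\lambda$ is not a hypersurface. Our aim is a formula for the polynomial $\Delta_\lambda$ itself (Theorem~\ref{product}), and a formula without cancellation for the degree of $D_\lambda$, whatever its codimension (Theorems~\ref{positive} and~\ref{recursive}). Both hold for all $G$ and $\lambda$.

Let $a_\mu$ be the number of critical points of a general linear form $f$ on the Schubert cell of $\mu\in W\lambda$, let $\Pi_\mu(f)$ be the product of the critical values, and let $w_0$ be the longest element of $W$. We show that, up to a constant factor,
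$$\Delta_\lambda=\prod_{\mu\in W\lambda}\Pi_\mu^{\,a_{w_0\mu}}.$$
The leading monomial of $\Delta_\lambda$ can be read off (Corollary~\ref{leading}), and
$$[D_\lambda]=-\sum_{\mu\in W\lambda}a_\mu a_{w_0\mu}\,\mu,\qquad
\deg\Delta_\lambda=\sum_{\mu\in W\lambda}a_\mu a_{w_0\mu}.$$
We then express $a_\mu$, and every polar degree of $X$, as a sum over walks in a graph on $W\lambda$. Each walk contributes a product of nonnegative integers.

The general degree formula of Katz, Kleiman and Holme (Proposition~\ref{kkh}) involves the Chern classes of the cotangent bundle, and has terms of both signs. Gelfand, Kapranov and Zelevinsky \cite[Ch.~13, 14]{gkz} gave positive formulas for products of projective spaces. The closest general result is due to De~Concini and Weyman \cite{dw}. They proved that on each face of the Weyl chamber $\deg\Delta_\lambda$ is a polynomial with nonnegative coefficients in suitably shifted coordinates, and they found its constant term for regular weights. We obtain every coefficient on every face as a positive sum (Corollary~\ref{faces}). The constant terms include the Pl\"ucker embeddings of Grassmannians. These were treated by Lascoux \cite{lascoux} and in \cite{fnr}, but as far as we know no positive rule for all Grassmannians was available. The weights for which $D_\lambda$ is not a hypersurface were listed by Knop and Menzel \cite{km}. Formulas for the polynomial $\Delta_\lambda$ in terms of invariants are known for adjoint representations and certain theta-representations \cite{tevelev,ho,bm}. For toric varieties a positive formula for the extreme monomials of the discriminant is given in \cite{dfs}.

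Section~\ref{sec:calc} rests on the known Chevalley formula for Chern--Schwartz--MacPherson classes \cite{su,amss}; we include a proof of the case we need. The product formula is proved in Section~\ref{sec:product}, and the walks are introduced in Section~\ref{sec:comb}. For general $G$ and $\lambda$ the arrows of the graph are counted by coefficients of parabolic Kazhdan--Lusztig polynomials. We quote their nonnegativity, and we do not give a combinatorial rule for them. They are not needed for regular weights, nor for any weight of $GL(n)$, the case worked out in Section~\ref{sec:gl}.

\section{Degree and critical points}

All varieties are complex, and we assume that $\dim V>1$. We put $N=\dim X$. The hyperplane class and its pullbacks are denoted by $h$.

\subsection{Degree and Chern classes}
The \emph{polar degrees} of $X$ are the numbers
\begin{equation}\label{eq:polar}
\delta_j=\sum_{i=j}^N\binom{i+1}{j+1}\int_X c_{N-i}(\Omega^1_X)\,h^i,\qquad 0\le j\le N.
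\end{equation}
We recall their relation to the dual variety, see \cite{holme} or \cite[Ch.~2, \S3]{gkz}.

\begin{proposition}[Katz, Kleiman, Holme]\label{kkh}
We have $\deg\Delta_\lambda=\delta_0$. If $X\ne\P V$ and $j$ is the smallest index with $\delta_j\neq0$, then $D_\lambda$ has codimension $j+1$ and degree $\delta_j$.
\end{proposition}

\subsection{Degree and pencils}
The following standard fact connects $\Delta_\lambda$ with critical values.

\begin{proposition}\label{pencil}
For $(f,g)$ in a dense Zariski open subset of $\check V\times\check V$, the function $f/g$ has exactly $\delta_0$ critical points on $X\setminus\{fg=0\}$. The product of its values at these points is $\Delta_\lambda(f)/\Delta_\lambda(g)$.
\end{proposition}

\begin{proof}
A point is critical with value $\tau$ if and only if the hyperplane $f-\tau g=0$ is tangent to $X$ there. If $D_\lambda$ is not a hypersurface, a general pencil contains no tangent hyperplane. Otherwise it meets $\P D_\lambda$ in $\delta_0$ distinct smooth points, different from $[f]$ and $[g]$. By the biduality theorem \cite[Ch.~1]{gkz} each of these is tangent to $X$ at exactly one point. That point is not on $\{f=g=0\}$, which is transversal to $X$ by Bertini's theorem. So the critical values are the $\delta_0$ roots of the polynomial $\tau\mapsto\Delta_\lambda(f-\tau g)$, each taken once.
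\end{proof}

\subsection{Critical points on Schubert cells}\label{sec:cells}
Fix a maximal torus and a Borel subgroup $T\subset B$. Let $\h$ be the Lie algebra of $T$, and let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. Let $R\supset R^+$ be the roots and the positive roots. The coroot of $\gamma\in R$ is $\gamma^\vee$, and its reflection is $s_\gamma$. We write $\nu\succ\mu$ if $\nu-\mu$ is a nonempty sum of positive roots.

For $\mu\in W\lambda$ choose a vector $v_\mu\ne0$ of weight $\mu$. Let $p_\mu\in\check V$ be equal to $1$ on $v_\mu$ and to $0$ on the other weight spaces. Put
$$\n_\mu^\pm=\bigoplus_{\gamma\in\pm R^+,\ \pair\mu\gamma<0}\g_\gamma,\qquad
\psi_\mu(y)=\exp(y)v_\mu\quad\text{for } y\in\n_\mu^+\oplus\n_\mu^-,$$
and $\ell(\mu)=\dim\n^+_\mu$. Then $\ell(w_0\mu)=N-\ell(\mu)$. The map $y\mapsto[\psi_\mu(y)]$ is the usual affine chart of $X$ around $[v_\mu]$, and $\psi_\mu$ maps $\n_\mu^+$ and $\n_\mu^-$ isomorphically onto $Uv_\mu$ and $U^-v_\mu$. The orbit $Uv_\mu\subset V$ projects isomorphically onto the Schubert cell $X_\mu=U[v_\mu]$. These cells partition $X$, and the boundary of $X_\mu$ is a union of cells $X_\nu$ with $\nu\succ\mu$.

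Consider the pairs $(x,f)\in Uv_\mu\times\check V$ such that $x$ is a critical point of $f|_{Uv_\mu}$. They form a vector bundle over $Uv_\mu$ whose total space has dimension $\dim\check V$. Apply generic smoothness to its projection to $\check V$. It follows that for general $f$ the critical points are nondegenerate, and that their number is finite and constant. We define
\begin{equation}\label{eq:def}
a_\mu=\#\operatorname{Crit}(f|_{Uv_\mu}),\qquad
\Pi_\mu(f)=\prod_{x\in\operatorname{Crit}(f|_{Uv_\mu})}f(x).
\end{equation}
Thus $\Pi_\mu$ is a rational function on $\check V$, equal to $1$ if $a_\mu=0$. Since $Uv_\lambda$ is a point, $a_\lambda=1$ and $\Pi_\lambda(f)=f(v_\lambda)$.

Let $z_\mu$ be the coordinate $f\mapsto f(v_\mu)$ on $\check V$. We have $Uv_\mu\subset v_\mu+\bigoplus_{\nu\succ\mu}V_\nu$, so $z_\mu$ enters $f|_{Uv_\mu}$ only as an additive constant. This proves

\begin{lemma}\label{monic}
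The function $\Pi_\mu$ is a monic polynomial of degree $a_\mu$ in $z_\mu$. Its coefficients are rational functions of the restriction of $f$ to $\bigoplus_{\nu\succ\mu}V_\nu$. In particular the critical values of a general $f$ are nonzero.
\end{lemma}

\section{Calculation of the number of critical points}\label{sec:calc}

We now reduce the calculation of $a_\mu$ to linear algebra. Let $M$ be the complex vector space with basis $e_\mu$, $\mu\in W\lambda$, on which $W$ acts by $we_\mu=e_{w\mu}$. Let $\sigma$ be the linear form with $\sigma(e_\mu)=1$ for all $\mu$. We will also use the signed basis $\bar e_\mu=(-1)^{\ell(\mu)}e_\mu$. Define operators on $M$ by
$$K_\gamma e_\mu=\max(-\pair\mu\gamma,0)\,e_{s_\gamma\mu},\qquad
K=\sum_{\gamma\in R^+}K_\gamma,\qquad \Gamma=(1+K)^{-1}.$$
The inverse exists because $K$ raises weights in the order $\succ$. The definition shows that the transpose of $K$ in the basis $e_\mu$ is $w_0Kw_0$.

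\begin{lemma}\label{comm}
Let $\alpha$ be a simple root and $s=s_\alpha$. Then $Ks-sK=H$, where $He_\mu=\pair\mu\alpha e_\mu$.
\end{lemma}

\begin{proof}
The reflection $s$ permutes $R^+\setminus\{\alpha\}$, so it commutes with $K-K_\alpha$. With $m=\pair\mu\alpha$ we have $K_\alpha se_\mu=\max(m,0)e_\mu$ and $sK_\alpha e_\mu=\max(-m,0)e_\mu$.
\end{proof}

We use Bott--Samelson varieties $\phi_\mu:Z_\mu\to X$ with boundary divisors $\partial_\mu$, see \cite[\S2]{brion}. They are defined recursively. The variety $Z_\lambda$ is a point. If $\alpha$ is simple, $\pair\nu\alpha>0$ and $\mu=s_\alpha\nu$, then $Z_\mu=P_\alpha\times^BZ_\nu$, where $P_\alpha$ is the minimal parabolic subgroup of $\alpha$. It is fibered over $P_\alpha/B\cong\P^1$, and $\partial_\mu$ is the union of $P_\alpha\times^B\partial_\nu$ and the fiber over the point $B$. The variety $Z_\mu$ is smooth and projective, and $\partial_\mu$ has simple normal crossings. The map $\phi_\mu$ sends $Z_\mu\setminus\partial_\mu$ isomorphically onto $X_\mu$, and $\partial_\mu$ onto the boundary of $X_\mu$.

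The next statement is a numerical form of the Chevalley formula of \cite{su,amss}. Its proof is a recursion of the kind used in \cite{am}.

\begin{proposition}\label{chevalley}
For all $i\geq0$ we have
$$\int_{Z_\mu}c\big(T_{Z_\mu}(-\log\partial_\mu)\big)\,h^i=\sigma(K^ie_\mu).$$
\end{proposition}

\begin{proof}
Let $I_\mu$ be the same integral taken in $T$-equivariant cohomology. It is a polynomial on $\h$, and $I_\lambda=(-\lambda)^i$. Let $\mu=s\nu$ with $s=s_\alpha$ as above, and localize over the two fixed points of $P_\alpha/B$.

The fiber over $B$ has normal weight $-\alpha$. It is a component of $\partial_\mu$, so its normal direction contributes a trivial line bundle to the logarithmic tangent bundle. The fiber over $sB$ has normal weight $\alpha$ and is transversal to $\partial_\mu$. It is a copy of $Z_\nu$ with the $T$-action twisted by $s$. Hence
\begin{equation}\label{eq:rec}
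I_\mu(x)=-\frac{I_\nu(x)}{\alpha(x)}+\frac{1+\alpha(x)}{\alpha(x)}\,I_\nu(sx).
\end{equation}

For $x\in\h$ define operators by $\Lambda(x)e_\mu=\mu(x)e_\mu$ and $E(x)=K-\Lambda(x)$, and put $F_\mu(x)=\sigma(E(x)^ie_\mu)$. Since $Ke_\lambda=0$, we have $F_\lambda=I_\lambda$. We also have $\Lambda(sx)=s\Lambda(x)s=\Lambda(x)-\alpha(x)H$. Together with Lemma~\ref{comm} this gives
$$E(sx)\,\big(1-\alpha(x)s\big)=\big(1-\alpha(x)s\big)\,E(x).$$
The same relation holds for the $i$th powers of $E(sx)$ and $E(x)$. Apply it to $e_\nu$, and then apply $\sigma$. We get
$$F_\nu(sx)-\alpha(x)F_\mu(sx)=(1-\alpha(x))F_\nu(x).$$
After replacing $x$ by $sx$, this is the recursion (\ref{eq:rec}). So $F_\mu=I_\mu$ for all $\mu$, and we set $x=0$.
\end{proof}

We count the critical points with a logarithmic form, as in \cite{chks}.

\begin{theorem}\label{amu}
For every $\mu\in W\lambda$ we have $a_\mu=\sigma(\Gamma\bar e_\mu)$.
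\end{theorem}

\begin{proof}
Regard $p_\mu$ and a general $f$ as sections of $\phi_\mu^*\mathcal O(1)$. The zero set of $p_\mu$ is exactly $\partial_\mu$. By Bertini's theorem the divisor $Q$ of $f$ is smooth, and $\partial_\mu+Q$ has simple normal crossings. The form $d\log(f/p_\mu)$ is a section of $\Omega^1_{Z_\mu}(\log(\partial_\mu+Q))$. Its residue along each component of $\partial_\mu+Q$ is a nonzero integer, so it does not vanish at any point of this divisor.

On $Z_\mu\setminus\partial_\mu\cong Uv_\mu$ the function $f/p_\mu$ is $f|_{Uv_\mu}$. By Section~\ref{sec:cells} our section therefore has exactly $a_\mu$ zeros, all simple. Their number is the top Chern number of the bundle:
$$a_\mu=(-1)^{\ell(\mu)}\int_{Z_\mu}\frac{c(T_{Z_\mu}(-\log\partial_\mu))}{1+h}.$$
Now apply Proposition~\ref{chevalley}.
\end{proof}

\section{Degree and product formulas for the discriminant}\label{sec:product}

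From now on matrix entries refer to the signed basis. That is, $A_{\nu\mu}$ is the coefficient of $\bar e_\nu$ in $A\bar e_\mu$.

\begin{theorem}\label{degree}
The polar degrees of $X$ are
$$\delta_j=\sum_{\mu,\nu\in W\lambda}a_\nu\,\big((\Gamma-1)^j\big)_{\nu\mu}\,a_{w_0\mu}.$$
In particular $\deg\Delta_\lambda=\sum_\mu a_\mu a_{w_0\mu}$.
\end{theorem}

\begin{proof}
The pushforward to $X$ of $c(T_{Z_\mu}(-\log\partial_\mu))\cap[Z_\mu]$ is the Chern--Schwartz--MacPherson class of the cell $X_\mu$ \cite{aluffi}. These classes add up to $c(T_X)\cap[X]$ \cite{macpherson}. Put $e=\sum_\mu e_\mu$. Proposition~\ref{chevalley} gives $\int_Xc_{N-i}(T_X)h^i=\sigma(K^ie)$. We have $\sum_i\binom{i+1}{j+1}t^i=t^j(1-t)^{-j-2}$ and $-K\Gamma=\Gamma-1$, so (\ref{eq:polar}) becomes
$$\delta_j=(-1)^N\sigma\big((-K)^j\Gamma^{j+2}e\big)=(-1)^N\sigma\big(\Gamma(\Gamma-1)^j\Gamma e\big).$$
In the basis $e_\mu$ the transpose of $\Gamma$ is $w_0\Gamma w_0$. Hence the coefficient of $e_\mu$ in $\Gamma e$ is $\sigma(\Gamma e_{w_0\mu})=(-1)^{N-\ell(\mu)}a_{w_0\mu}$. In other words $(-1)^N\Gamma e=\sum_\mu a_{w_0\mu}\bar e_\mu$. A second use of Theorem~\ref{amu} finishes the proof.
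\end{proof}

One can also obtain Theorem~\ref{degree} from the duality, proved in \cite{amss}, between the characteristic classes of opposite cells. We use the theorem to see that a certain degeneration of a pencil accounts for all of its singular members.

\begin{theorem}\label{product} {\bf Main Formula---Product Version.}
For every $G$ and $\lambda$, with $a_\mu$ and $\Pi_\mu$ as in (\ref{eq:def}), we have up to a nonzero constant factor
$$\Delta_\lambda=\prod_{\mu\in W\lambda}\Pi_\mu^{\,a_{w_0\mu}}.$$
\end{theorem}

\begin{proof}
Let $\xi:\C^*\to T$ be a cocharacter with $\langle\gamma,\xi\rangle>0$ for all $\gamma\in R^+$. Write $t\cdot y$ for the adjoint action of $\xi(t)$. Take a general pair $(f,g)$ and put $g_t=g\circ\xi(t)$. The pair $(f,g_t)$ lies in the open set of Proposition~\ref{pencil} for $t=1$, hence for all but finitely many $t$. We will locate the critical points of $f/g_t$ for small $t\ne0$.

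Fix $\mu$. We have $\xi(t)\psi_\mu(y)=t^{\langle\mu,\xi\rangle}\psi_\mu(t\cdot y)$. On the chart around $[v_\mu]$ use the coordinates $y_\pm\in\n^\pm_\mu$ defined by $y=y_++t^{-1}\cdot y_-$. In these coordinates
\begin{equation}\label{eq:neck}
t^{\langle\mu,\xi\rangle}\,\frac f{g_t}=
\frac{f\big(\psi_\mu(y_++t^{-1}\cdot y_-)\big)}{g\big(\psi_\mu(t\cdot y_++y_-)\big)}.
\end{equation}
Only positive powers of $t$ occur in $t\cdot y_+$ and in $t^{-1}\cdot y_-$. So the numerator and the denominator on the right are polynomials in $(t,y_+,y_-)$, and at $t=0$ their quotient is $f(\psi_\mu(y_+))/g(\psi_\mu(y_-))$.

Up to a scalar, a representative of $w_0$ maps $U^-v_\mu$ onto $Uv_{w_0\mu}$. Hence $g|_{U^-v_\mu}$ has $a_{w_0\mu}$ critical points, all nondegenerate and with nonzero values. Let $\Pi^-_\mu(g)$ be the product of these values. A critical point of $f|_{Uv_\mu}$ and one of $g|_{U^-v_\mu}$ together form a nondegenerate critical point $(y_+,y_-)$ of the right side of (\ref{eq:neck}) at $t=0$. By the implicit function theorem it persists for small $t$. We get $a_\mu a_{w_0\mu}$ distinct critical points of $f/g_t$ outside $\{fg_t=0\}$, and the product of their values is
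$$t^{-a_\mu a_{w_0\mu}\langle\mu,\xi\rangle}
\left(\frac{\Pi_\mu(f)^{a_{w_0\mu}}}{\Pi^-_\mu(g)^{a_\mu}}+O(t)\right).$$

As $t\to0$, each of these points converges in $X$ to a point $[\psi_\mu(y_+)]$ of the cell $X_\mu$. So for small $t$ the points belonging to different weights $\mu$ are distinct. By Theorem~\ref{degree} we have found $\delta_0$ critical points, and by Proposition~\ref{pencil} there are no others.

Since $D_\lambda$ is $T$-invariant, $\Delta_\lambda(g_t)$ is $\Delta_\lambda(g)$ times a power of $t$. Proposition~\ref{pencil} now gives, for some integer $k$,
$$\frac{\Delta_\lambda(f)}{\Delta_\lambda(g)}=
t^k\left(\prod_\mu\frac{\Pi_\mu(f)^{a_{w_0\mu}}}{\Pi^-_\mu(g)^{a_\mu}}+O(t)\right).$$
The left side and the product are nonzero and independent of $t$. Hence $k=0$ and they are equal. It remains to fix a general $g$.
\end{proof}

Extend the vectors $v_\mu$ to a basis of $V$ consisting of weight vectors. The values of $f$ on this basis are coordinates on $\check V$. Order them so that, whenever $\nu\succ\mu$, a coordinate belonging to the weight $\mu$ is greater than one belonging to $\nu$. We order monomials lexicographically. As in \cite{fnr}, the class $[D_\lambda]$ is understood to be $0$ if $D_\lambda$ is not a hypersurface.

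\begin{corollary}\label{leading}
The leading monomial of $\Delta_\lambda$ is $\prod_{\mu\in W\lambda}z_\mu^{\,a_\mu a_{w_0\mu}}$, and
$$[D_\lambda]=-\sum_{\mu\in W\lambda}a_\mu a_{w_0\mu}\,\mu.$$
\end{corollary}

\begin{proof}
The leading monomial extends multiplicatively to rational functions. By Lemma~\ref{monic} the leading monomial of $\Pi_\mu$ is $z_\mu^{a_\mu}$. All monomials of $\Delta_\lambda$ have the same $T$-weight, so its divisor has the same equivariant class as the divisor of any one of them. The class of $\{z_\mu=0\}$ is $-\mu$.
\end{proof}

\begin{example}
Let $GL(n)\times GL(n)$ act on $\C^n\otimes\C^n$, so that $f$ is an $n\times n$ matrix. On the cell indexed by $(i,j)$ the critical point equations are linear. They have one solution if $i=j$, and none otherwise. For $i=j$ the critical value is the quotient of the upper left minors of sizes $i$ and $i-1$. So Theorem~\ref{product} writes the determinant as the product of the pivots of Gaussian elimination.

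For binary forms of degree $d$ there are two cells. We recover the classical fact that the discriminant is, up to a constant, the product of the $d-1$ critical values and the $(d-1)$st power of the top coefficient.
\end{example}

\section{Combinatorics of the degree formula}\label{sec:comb}

In general the matrix of $-K$ in the signed basis has entries of both signs, so the geometric series for $\Gamma$ has cancellation. We will split $-K$ into pieces, remove the cancellation within each piece, and then put the pieces together.

\subsection{Colors}
A \emph{subsystem} is a subset of $R$ that is stable under the reflections in its own elements. Let $R^0=\{\gamma\in R\mid\pair\lambda\gamma=0\}$. A \emph{coloring} is a finite family of subsystems $R_c\supset R^0$, together with positive integers $d_c$, such that
\begin{equation}\label{eq:color}
\sum_{c\,:\,\gamma\in R_c}d_c=|\pair\lambda\gamma|\qquad\text{for all }\gamma\in R\setminus R^0.
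\end{equation}
The indices $c$ are the \emph{colors}.

\begin{example}\label{colorings}
Every $\lambda$ has the following two colorings. In both, (\ref{eq:color}) is the identity $\sum_{k|m}\varphi(k)=m$ for Euler's function, and we omit the colors with $R_c=R^0$.

The \emph{cyclic coloring} has colors $k\ge1$, with
$$R_k=\{\gamma\mid\pair\lambda\gamma\in k\Z\},\qquad d_k=\varphi(k).$$
Note that $R_1=R$.

For the \emph{fine coloring}, let $I$ be the set of simple roots not in $R^0$. For a root $\gamma$ expand $\gamma^\vee$ in simple coroots, and let $\bar\gamma\in\Z^I$ be the vector of coefficients of the $\alpha^\vee$, $\alpha\in I$. The colors are pairs $(u,k)$, where $u\in\N^I$ is primitive and $k\geq1$, with
$$R_{u,k}=\{\gamma\mid\bar\gamma\in k\Z u\},\qquad
d_{u,k}=\varphi(k)\sum_{\alpha\in I}u_\alpha\pair\lambda\alpha.$$
\end{example}

Fix a coloring. The stabilizer of $\lambda$ is generated by the reflections in $R^0$, so it preserves each $R_c$. For $\mu=w\lambda$ we may therefore put $R_c(\mu)=wR_c$ and $R_c^+(\mu)=R_c(\mu)\cap R^+$. The subsystem $R_c(\mu)$ contains all roots orthogonal to $\mu$. We call the orbit of $\mu$ under the Weyl group of $R_c(\mu)$ the \emph{$c$-class} of $\mu$. The $c$-classes partition $W\lambda$, and $R_c(\mu)$ depends only on the class. Define
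$$J_ce_\mu=-\sum_{\gamma\in R_c^+(\mu),\ \pair\mu\gamma<0}e_{s_\gamma\mu}.$$
Then (\ref{eq:color}) gives
\begin{equation}\label{eq:split}
-K=\sum_cd_cJ_c.
\end{equation}
Let $\ell_c(\mu)$ be the number of roots $\gamma\in R_c^+(\mu)$ with $\pair\mu\gamma<0$.

\begin{lemma}\label{parity}
The parity of $\ell-\ell_c$ is constant on each $c$-class.
\end{lemma}

\begin{proof}
Let $R'$ be the subsystem of the class. The polynomial $\nu\mapsto\prod_{\gamma\in R^+\setminus R'}\pair\nu\gamma$ is invariant under the Weyl group of $R'$, being a quotient of two anti-invariants. At a weight $\mu$ of the class it is nonzero and has sign $(-1)^{\ell(\mu)-\ell_c(\mu)}$.
\end{proof}

\subsection{Arrows}
The next proposition deals with the cancellation in a single $J_c$. A prime on a polynomial denotes its derivative in $q$.

\begin{proposition}\label{kl}
For each color $c$ and each $\mu\in W\lambda$ there is a vector $P^c_\mu(q)=\sum_\nu n^c_{\nu\mu}(q)\,\bar e_\nu$, with $\nu$ running over the $c$-class of $\mu$, which has the following properties.
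\begin{itemize}
\item[(a)] We have $n^c_{\mu\mu}=1$. For $\nu\ne\mu$ the polynomial $n^c_{\nu\mu}$ lies in $q\N[q]$, and it vanishes unless $\nu-\mu$ is a sum of roots from $R_c^+(\mu)$.
\item[(b)] We have $J_cP^c_\mu(1)=(P^c_\mu)'(1)$.
\item[(c)] If a simple root $\alpha$ of $R$ lies in $R_c(\mu)$ and $\pair\mu\alpha<0$, then
$$P^c_\mu(q)=\sum_{\nu\,:\,\pair\nu\alpha<0}n^c_{\nu\mu}(q)\,(\bar e_\nu+q\,\bar e_{s_\alpha\nu}).$$
\end{itemize}
Namely, one can take for $n^c_{\nu\mu}$ the antispherical Kazhdan--Lusztig polynomials of the $c$-class.
\end{proposition}

\begin{proof}
Fix a class $O$ with subsystem $R'$, and drop the superscript $c$. The positive system $R'\cap R^+$ makes the Weyl group $W'$ of $R'$ a Coxeter group. Using the $R'$-dominant element of $O$ we identify $O$ with the quotient of $W'$ by a standard parabolic subgroup. Then $\ell_c$ is the length of the shortest coset representative.

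We recall the antispherical module of Deodhar \cite{deodhar} in the normalization of \cite[\S3]{soergel}, written as a left module. It is free over $\Z[q^{\pm1}]$, and we name its standard basis $\bar e_\nu$, $\nu\in O$. For a simple root $\alpha$ of $R'$ the Kazhdan--Lusztig generator $b_\alpha$ acts by
$$b_\alpha\bar e_\nu=\begin{cases}
\bar e_{s_\alpha\nu}+q\,\bar e_\nu&\text{if }\pair\nu\alpha>0,\\
\bar e_{s_\alpha\nu}+q^{-1}\bar e_\nu&\text{if }\pair\nu\alpha<0,\\
0&\text{if }\pair\nu\alpha=0.\end{cases}$$
Let $P_\mu$ be its Kazhdan--Lusztig basis. We need three known facts. The first two are in \cite[\S\S2, 3]{soergel}, and the third is proved in \cite{kt,lw}.
\begin{itemize}
\item[(1)] $P_\mu\in\bar e_\mu+\sum_\nu q\Z[q]\,\bar e_\nu$, where $\nu$ is below $\mu$ in the Bruhat order of $O$.
\item[(2)] If $\pair\mu\alpha<0$, then $b_\alpha P_\mu=(q+q^{-1})P_\mu$, and $P_\mu-b_\alpha P_{s_\alpha\mu}$ is a $\Z$-linear combination of elements $P_\nu$ with $\ell_c(\nu)<\ell_c(\mu)$.
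\item[(3)] The polynomials $n_{\nu\mu}$ have nonnegative coefficients.
\end{itemize}
Facts (1) and (3) give (a). A simple root of $R$ that lies in $R'$ is simple in $R'$, so comparing coefficients in $b_\alpha P_\mu=(q+q^{-1})P_\mu$ gives (c).

We turn to (b). Let $\alpha$ be simple in $R'$ and $s=s_\alpha$. If $s\nu\ne\nu$, then $\ell_c(s\nu)=\ell_c(\nu)\pm1$, so $s\bar e_\nu=-\bar e_{s\nu}$ by Lemma~\ref{parity}. Hence $b_\alpha(1)=1-s$. The calculation of Lemma~\ref{comm}, made in $R'$, shows that $(sJ_c-J_cs)e_\nu=\sgn\pair\nu\alpha\,e_\nu$ for $\nu\in O$. That is,
$$J_c\,b_\alpha(1)-b_\alpha(1)J_c=b_\alpha'(1).$$
So if a vector $P(q)$ satisfies $J_cP(1)=P'(1)$, then $b_\alpha P$ satisfies it too. For the dominant $\mu\in O$ we have $P_\mu=\bar e_\mu$, and both sides are zero. Now (b) follows from (2) by induction on $\ell_c$.
\end{proof}

Identity (b) has the shape of the sum formulas of Jantzen and Andersen, cf.\ \cite{andersen}. From here on we use only the properties (a)--(c).

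We define a directed graph on the vertex set $W\lambda$. For each color $c$, each $k\geq1$ and each pair $\nu\ne\mu$, draw as many arrows $\mu\to\nu$ as the coefficient of $q^k$ in $n^c_{\nu\mu}$. These arrows have \emph{color} $c$ and \emph{degree} $kd_c\geq1$. By (a) every arrow goes up in the order $\succ$.

\subsection{Walks}
A \emph{walk} $\pi$ is a sequence of $r\ge0$ consecutive arrows. If their colors are $c_1,\dots,c_r$ and their degrees are $m_1,\dots,m_r$, its \emph{weight} is
$$\wt(\pi)=\prod_{i=1}^r\big(m_i-[c_i=c_{i+1}]\big).$$
Here a bracket is $1$ if the condition holds and $0$ if not, and the last bracket is $0$. For a color $c$ we define $\wt_c(\pi)$ by the same product with $c_{r+1}=c$. All factors are nonnegative integers, and an empty walk has weight $1$.

\begin{theorem}\label{positive} {\bf Main Formula---Positive Version.}
Let $G$ and $\lambda$ be arbitrary. For every coloring and every $j$ we have
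\begin{equation}\label{eq:delta}
\delta_j=\sum a_{w_0\mu_0}\,\wt(\pi_1)\cdots\wt(\pi_j)\,a_{\mu_j},
\end{equation}
summed over $\mu_0,\dots,\mu_j\in W\lambda$ and nonempty walks $\pi_i$ from $\mu_{i-1}$ to $\mu_i$. If the coloring has a color $o$ with $R_o=R$, as the cyclic coloring does, then
\begin{equation}\label{eq:awalk}
a_\mu=\sum_{\pi:\,\mu\to\cdots\to\lambda}\wt_o(\pi).
\end{equation}
\end{theorem}

By Proposition~\ref{kkh} this gives both the codimension and the degree of $D_\lambda$. The proof uses a variant of the classical enumeration of words by their equal adjacent letters, cf.\ \cite{gj}.

\begin{lemma}\label{walks}
Take a finite directed graph without directed cycles, whose arrows have colors and degrees. Let the $(\nu,\mu)$ entries of the matrices $A_c$ and $B_c$ be the number and the total degree of the arrows $\mu\to\nu$ of color $c$. Let those of $Y$ and $Y_c$ be the sums of $\wt$ and of $\wt_c$ over the walks from $\mu$ to $\nu$. Then $Y=(1+A_c)Y_c$. If the matrices $C_c$ satisfy $C_c(1+A_c)=B_c$, then $Y=(1-\sum_cC_c)^{-1}$.
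\end{lemma}

\begin{proof}
Suppose that $\pi$ is obtained from $\pi'$ by appending an arrow of color $c$ and degree $m$. Then $\wt(\pi)=m\wt_c(\pi')$ and $\wt(\pi)-\wt_c(\pi)=\wt_c(\pi')$. If $\pi$ does not end with an arrow of color $c$, then $\wt(\pi)=\wt_c(\pi)$. Summing over walks we get $Y=1+\sum_cB_cY_c$ and $Y-Y_c=A_cY_c$. Hence $B_cY_c=C_cY$, and $Y=1+\sum_cC_cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
For our graph $(1+A_c)\bar e_\mu=P^c_\mu(1)$ and $B_c\bar e_\mu=d_c(P^c_\mu)'(1)$. By (b) the lemma applies with $C_c=d_cJ_c$, and (\ref{eq:split}) gives $Y=\Gamma$. So $(\Gamma-1)_{\nu\mu}$ is the total weight of the nonempty walks from $\mu$ to $\nu$. Now (\ref{eq:delta}) is Theorem~\ref{degree}.

Suppose that $R_o=R$. For $\mu\ne\lambda$ there is a simple root $\alpha$ with $\pair\mu\alpha<0$. Then $\sigma(P^o_\mu(1))=0$ by (c), because $\ell(s_\alpha\nu)=\ell(\nu)-1$ in each term. Also $P^o_\lambda=\bar e_\lambda$. So $\sigma\circ(1+A_o)$ takes the coefficient of $\bar e_\lambda$. By Theorem~\ref{amu} and the lemma,
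$$a_\mu=\sigma(Y\bar e_\mu)=\sigma\big((1+A_o)Y_o\bar e_\mu\big)=(Y_o)_{\lambda\mu},$$
which is (\ref{eq:awalk}).
\end{proof}

\begin{example}
Let $X\subset\P^4$ be the quadric, with $G=SO(5)$. Label its four extremal weights by $\ell=0,1,2,3$, and use the cyclic coloring. The arrows of color $1$ are $3\to2\to1\to0$, those of color $2$ are $3\to0$ and $2\to1$, and all have degree $1$. In a walk with $\wt_1\ne0$ the colors alternate and the last color is $2$. So $(a_0,a_1,a_2,a_3)=(1,0,0,1)$ and $\deg\Delta_\lambda=2$.
\end{example}

\subsection{Folding}
The fine coloring has smaller classes than the cyclic one, but usually no color with $R_o=R$. We now give a substitute for (\ref{eq:awalk}) that works for every coloring.

Fix a simple root $\alpha$. Put $s=s_\alpha$ and $m(\nu)=-\pair\nu\alpha$. The \emph{folded graph} has as vertices the weights $\nu\in W\lambda$ with $m(\nu)>0$. Its arrows come from the arrows $\mu\to\nu$ of the original graph with $m(\mu)>0$. Such an arrow, of color $c$, is
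\begin{itemize}
\item kept, if $m(\nu)>0$;
\item redirected to $s\nu$, if $m(\nu)\le0$ and $\alpha\notin R_c(\mu)$;
\item deleted, if $m(\nu)\le0$ and $\alpha\in R_c(\mu)$.
\end{itemize}
Colors and degrees are unchanged.

In the second case $m(\nu)\neq0$, because $R_c(\mu)=R_c(\nu)$ contains the roots orthogonal to $\nu$. So $s\nu$ is a vertex. Moreover $\nu-\mu$ is then a sum of positive roots other than $\alpha$, so $s\nu\succ s\mu\succ\mu$. Thus the arrows of the folded graph also go up in the order $\succ$.

\begin{theorem}\label{recursive} {\bf Main Formula---Recursive Version.}
Take any coloring. Let $\mu\ne\lambda$, and choose a simple root $\alpha$ with $m(\mu)>0$. Then
$$a_\mu=(m(\mu)-1)\,a_{s\mu}+\sum_{\pi:\,\mu\to\cdots\to\nu}\wt(\pi)\,m(\nu)\,a_{s\nu},$$
summed over the nonempty walks of the folded graph that start at $\mu$.
\end{theorem}

All coefficients are nonnegative integers, and all subscripts on the right are $\succ\mu$. So this formula and $a_\lambda=1$ determine every $a_\mu$.

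\begin{proof}
The vectors $\theta_\nu=\bar e_\nu+\bar e_{s\nu}$, $m(\nu)>0$, form a basis of $M^\alpha=(1-s)M$. They satisfy $\theta_\nu=(1-s)\bar e_\nu=(1-s)\bar e_{s\nu}$ and $\sigma(\theta_\nu)=0$. Define $\tilde J_c$ like $J_c$, but without the term $\gamma=\alpha$. Since $s$ permutes $R^+\setminus\{\alpha\}$ and $R_c(s\nu)=sR_c(\nu)$, the operator $\tilde J_c$ commutes with $s$. So it acts on $M^\alpha$.

Let $A_c$ and $B_c$ be the matrices of the folded graph, acting on $M^\alpha$ in the basis $\theta_\nu$. We claim that for every vertex $\eta$
\begin{equation}\label{eq:fold}
d_c\tilde J_c(1+A_c)\theta_\eta=B_c\theta_\eta.
\end{equation}
Write $P=P^c_\eta$. If $\alpha\notin R_c(\eta)$, then $(1+A_c)\theta_\eta=(1-s)P(1)$ and $B_c\theta_\eta=d_c(1-s)P'(1)$. In this case $\tilde J_cP(1)=J_cP(1)$, and we get (\ref{eq:fold}) by applying $1-s$ to (b).

If $\alpha\in R_c(\eta)$, then (c) gives $(1+A_c)\theta_\eta=P(1)$ and
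$$P'(1)=\sum_{m(\nu)>0}(n^c_{\nu\eta})'(1)\,\theta_\nu+\sum_{m(\nu)>0}n^c_{\nu\eta}(1)\,\bar e_{s\nu}.$$
The first sum is $B_c\theta_\eta/d_c$, and the second is $(J_c-\tilde J_c)P(1)$. Again (\ref{eq:fold}) follows from (b).

We have $\sum_cd_c\tilde J_c=K_\alpha-K$. Let $\zeta=\sum\wt(\pi)\theta_\nu$, summed over all walks $\pi:\mu\to\cdots\to\nu$ of the folded graph, the empty one included. By (\ref{eq:fold}) and Lemma~\ref{walks} we have $(1+K-K_\alpha)\zeta=\theta_\mu$. Since $K_\alpha\theta_\nu=-m(\nu)\bar e_{s\nu}$, this reads
$$(1+K)\zeta=\bar e_\mu+\bar e_{s\mu}-\sum_\pi\wt(\pi)\,m(\nu)\,\bar e_{s\nu}.$$
Apply $\sigma\circ\Gamma$. The left side becomes $\sigma(\zeta)=0$, and the right side is evaluated by Theorem~\ref{amu}. Separating the empty walk gives the formula.
\end{proof}

For regular $\lambda$ the classes of the fine coloring have two elements. The graph is then the Bruhat graph: there is one arrow $\mu\to s_\gamma\mu$, of degree $-\pair\mu\gamma$, for each $\gamma\in R^+$ with $\pair\mu\gamma<0$. So in this case the rule is elementary for every $G$.

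\begin{corollary}\label{faces}
Fix the set $I$ of Example~\ref{colorings}, and write $\pair\lambda\alpha=1+x_\alpha$ for $\alpha\in I$. Then the numbers $a_{w\lambda}$, $w\in W$, and all polar degrees $\delta_j$ are polynomials in the $x_\alpha$ with nonnegative integer coefficients. For the fine coloring the same is true of each single term in (\ref{eq:delta}) and in Theorem~\ref{recursive}.
\end{corollary}

\begin{proof}
The subsystems of the fine coloring, and hence the colored graphs, depend only on $I$. The degrees of the arrows and the positive numbers $m(\nu)$ are nonzero combinations of the $1+x_\alpha$ with nonnegative integer coefficients. At most $1$ is subtracted from any of them.
\end{proof}

The statement about $\delta_0$ as a whole is the theorem of De~Concini and Weyman \cite{dw}.

\section{Explicit formulas for $GL(n)$}\label{sec:gl}

Let $G=GL(n)$, with simple roots $L_i-L_{i+1}$. We write a weight $\sum\mu_iL_i$ as the word $\mu_1\dots\mu_n$. Then $\lambda$ is a weakly decreasing word, $W\lambda$ is the set of its rearrangements, and $w_0$ reverses words. The colors of the fine coloring are the pairs $c=(\kappa<\kappa')$ of letters of $\lambda$, with $d_c=\kappa'-\kappa$ and
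$$R_c(\mu)=\big\{L_i-L_j\in R\ \big|\ \mu_i=\mu_j\text{ or }\{\mu_i,\mu_j\}=\{\kappa,\kappa'\}\big\}.$$
The $c$-class of $\mu$ is obtained by rearranging the letters $\kappa,\kappa'$ among their positions.

In the word $\mu$ read each $\kappa$ as an opening bracket and each $\kappa'$ as a closing bracket, and ignore the other letters. Match the brackets in the usual way; some may stay unmatched. A matched pair of positions is a \emph{$c$-cup}. For a set $S$ of $c$-cups let $\mu^S$ be the word obtained by exchanging the two letters of each cup in $S$.

\begin{theorem}\label{cups}
For $GL(n)$ and any $\lambda$, Theorems~\ref{positive} and~\ref{recursive} hold for the fine coloring with the following graph. For each word $\mu$, each color $c=(\kappa<\kappa')$ and each nonempty set $S$ of $c$-cups of $\mu$, there is one arrow $\mu\to\mu^S$. It has color $c$ and degree $(\kappa'-\kappa)|S|$.
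\end{theorem}

\begin{proof}
We check (a)--(c) of Proposition~\ref{kl} for $P(q)=\sum_Sq^{|S|}\bar e_{\mu^S}$, where $S$ runs over all sets of $c$-cups. These vectors, and their factorization below, are known from the Kazhdan--Lusztig theory of Grassmannians \cite{ls,kirlas}, but we do not need that theory. Property (a) is clear. In (c) the root $\alpha$ marks two adjacent letters $\kappa\kappa'$. They form a cup, which gives (c).

For (b), number the positions of the letters $\kappa,\kappa'$ consecutively as $1,\dots,r$. For $\nu$ in the class of $\mu$, identify $e_\nu$ with the product of the variables $t_j$ over the positions $j$ of $\kappa'$ in $\nu$, taken in $\C[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$. For a cup $(i,j)$ the difference $j-i$ is odd, and exchanging its letters lowers $\ell_c$ by $j-i$. So by Lemma~\ref{parity}
$$P(q)=(-1)^{\ell(\mu)}\prod_{k}t_k\prod_{\text{cups }(i,j)}(t_j-q\,t_i),$$
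where $k$ runs over the unmatched closing brackets.

The operator $-J_c$ acts on a monomial by replacing one variable $t_j$ by $t_1+\dots+t_{j-1}$, and summing over the choice of the variable. The factors of $P(1)$ involve disjoint sets of variables, so we may apply this rule to one factor at a time. A factor $t_k$ becomes $t_1+\dots+t_{k-1}$, and a factor $t_j-t_i$ becomes $t_i+(t_{i+1}+\dots+t_{j-1})$.

The positions before $k$ consist of whole cups and unmatched closing brackets. The positions strictly between $i$ and $j$ consist of whole cups. For any other cup $(i',j')$ the sum $t_{i'}+t_{j'}$ is annihilated by the factor $t_{j'}-t_{i'}$, and for any other unmatched $k'$ the variable $t_{k'}$ is annihilated by the factor $t_{k'}$. Hence $-J_cP(1)$ is the sum, over the cups, of the products in which $t_j-t_i$ is replaced by $t_i$. This sum is $-P'(1)$.
\end{proof}

For a Grassmannian there is only one color, and its subsystem is $R$. Splitting off the first arrow of each walk in (\ref{eq:awalk}) gives

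\begin{corollary}\label{grass}
Let $X=Gr_k(\C^n)$ be embedded by $\mathcal O(d)$. Index the extremal weights by words with $k$ ones and $n-k$ zeros, the zeros being the opening brackets. Then $a_{1\dots10\dots0}=1$, and for every other word
$$a_\mu=\sum_{S\ne\emptyset}(d\,|S|-1)\,a_{\mu^S},$$
summed over the nonempty sets of cups of $\mu$. The degree of $\Delta_\lambda$ is $\sum_\mu a_\mu a_{w_0\mu}$.
\end{corollary}

\begin{example}{\bf The case of $\lambda=dL_1$.}
A word has at most one cup, and $a_{dL_i}=(d-1)^{i-1}$. Each of the $n$ fixed points contributes $(d-1)^{n-1}$, and we recover Boole's degree $n(d-1)^{n-1}$.
\end{example}

\begin{example}{\bf The case of $\lambda=L_1+L_2+L_3$.}
We name a word by the positions of its ones. The number $a_\mu$ does not depend on $n$. For instance $456$ has the cups $(3,4)$, $(2,5)$, $(1,6)$, so $a_{456}=a_{236}+a_{135}+a_{124}+2a_{123}=2$. For $n\leq8$ the nonzero values are as follows.
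$$\begin{array}{r|l}
a_\mu&\mu\\\hline
1&123,\ 145,\ 167,\ 246,\ 257,\ 347,\ 356\\
2&267,\ 268,\ 357,\ 358,\ 367,\ 456,\ 457,\ 458,\ 467,\ 567\\
4&378,\ 678\\
6&368,\ 568\\
10&468\\
12&478,\ 578
\end{array}$$
By Corollary~\ref{leading} the leading monomials of $\Delta_\lambda$ for $n=6,7,8$ are
$$z_{123}^2z_{456}^2,\qquad z_{123}^2z_{145}z_{246}z_{347}z_{567}^2,\qquad
z_{123}^4z_{145}^2z_{246}^2z_{357}^2z_{458}^2z_{678}^4.$$
Their degrees are $4$, $7$ and $16$. For $n=8$ only six of the $56$ fixed points contribute. Each index occurs six times in the last monomial, so $[D_\lambda]=-6(L_1+\dots+L_8)$, in agreement with \cite{fnr}.
\end{example}

\begin{example}{\bf The case of $\lambda=L_1+L_2$, $n=5$.}
Here $a_{12}=a_{34}=1$, and the other $a_\mu$ vanish. So only walks from $\{45,23\}$ to $\{12,34\}$ matter in (\ref{eq:delta}). We find
$$(\Gamma-1)(\bar e_{45}+\bar e_{23})=\bar e_{35}+\bar e_{24}+2\bar e_{23}+2\bar e_{13},$$
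so $\delta_0=\delta_1=0$. The walks from $35$, $24$, $23$, $13$ to $\{12,34\}$ have total weights $2$, $1$, $0$, $1$. Hence $\delta_2=5$, and $D_\lambda$ has codimension $3$ and degree $5$, as the self-duality of $Gr_2(\C^5)$ requires.
\end{example}

\begin{example}{\bf The case of $\lambda=2L_1+L_2+L_3$, $n=4$.}
Up to a character this is the adjoint representation. There are three colors. Take $\mu=0112$ and $\alpha=L_1-L_2$ in Theorem~\ref{recursive}. The nonempty walks of nonzero weight in the folded graph are $0112\to1210$, of weight $2$, and the three initial parts of
$$0112\to0121\to1201\to1210,$$
of weights $1$, $2$, $2$. So $a_{0112}=a_{1021}+2a_{2101}+4a_{2110}$. Continuing in this way we get
$$a_{2110}=a_{1201}=a_{1021}=1,\qquad a_{1012}=a_{0121}=2,\qquad a_{0112}=5,$$
and the other six values are zero. The leading monomial is $(z_{2110}z_{0112})^5z_{1201}z_{1021}$, of degree $12$.

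This can be checked directly, since $\Delta_\lambda$ is the discriminant of the characteristic polynomial. Put $u=z_{2110}z_{0112}$ and $v=z_{1201}z_{1021}$. An antidiagonal matrix has eigenvalues $\pm\sqrt u$, $\pm\sqrt v$, and its discriminant is $16\,uv\,(u-v)^4$.
\end{example}

\end{document}
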